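# Metastability and low-lying spectra from the trace of the Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Bovier, Eckhoff, Gayrard and Klein on mean exit times, small eigenvalues, eigenfunctions and the exponential law for metastable reversible Markov chains. We use their hypotheses and obtain errors with absolute constants, so the number of metastable points may grow. The spectral argument rests on one number, the trace of a killed Green function. The summary statement of their theorem is false as printed, as a three-state chain shows. We prove the theorem with the target sets used in the body of their paper, and we compute the correction to the printed version.

## 1. Results

### Setting

Let $P$ be an irreducible Markov matrix on a set $\Gamma$ of $n$ points, reversible for a probability measure $\mu$. The eigenvalues of $L=1-P$ are $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$. Put
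$$\sigma_I=\min\{t\ge0:X_t\in I\},\qquad \tau_I=\min\{t\ge1:X_t\in I\},$$
and, for $x\notin I\ne\emptyset$,
$$T_{x,I}=1/\mathbb P_x[\tau_I<\tau_x],\qquad h_{x,I}(y)=\mathbb P_y[\sigma_x<\sigma_I].$$

Fix a set $M\subset\Gamma$ of $k$ metastable points. For $y\in M$ let $v_y(z)=\mathbb P_z[X_{\tau_M}=y]$. The *valley* of $y$ is $A(y)=\{z:v_y(z)=\max_{y'\in M}v_{y'}(z)\}$. Put
$$V_y=\mu(A(y)),\qquad R_y=\mu(y)/V_y,\qquad r=\max_y R_y,\qquad c=\max_y 1/R_y .$$

Call a family of positive numbers *$\epsilon$-separated* if, of any two members, one is at most $\epsilon$ times the other. The hypotheses of [1, Definitions 1.1 and 1.2] are:

- **(H1)** $\mathbb P_z[\tau_M\le\tau_z]\ge b$ for all $z\in\Gamma$.
- **(H2)** $T_{x,y}\ge a$ for distinct $x,y\in M$.
- **(H3)** For each nonempty $I\subset M$, the numbers $T_{y,I}$, $y\in M\setminus I$, are $\epsilon$-separated.
- **(H4)** There is $x_1\in M$ with $\mu(y)\le\epsilon\mu(x_1)$ for all other $y\in M$.

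Set
$$\rho=rc\,\epsilon,\qquad \delta=\rho+\frac{rnk}{ab},$$
so that $\epsilon\le\rho\le\delta$. The remaining hypotheses of [1, Theorem 1.3] give $\delta\to0$ along the sequence of chains considered. All our $O(\cdot)$ constants are absolute, and estimates on functions are pointwise.

### The printed statement

For $x\in M\setminus x_1$ let $D=D(x)=\{y\in M:\mu(y)>\mu(x)\}$ be the set of *heavier* points. Let $t_x$ be $\tau_D$ for the chain started at $x$. Theorem 1.3 of [1] asserts:

- **(P1)** $\mathbb Et_x=(1+o(1))\,T_{x,D}/R_x$.
- **(P2)** $L$ has an eigenvalue $(1+o(1))/\mathbb Et_x$. The nonzero eigenvalues not obtained in this way lie in $(\mathrm{const}\cdot b/n,\,1]$.
- **(P3)** The eigenfunction with $\phi(x)=1$ satisfies $\phi(y)=(1+o(1))\mathbb P_y[\tau_x<\tau_D]$ where this probability is at least $\epsilon$, and $\phi(y)=O(\epsilon)$ elsewhere.
- **(P4)** $\mathbb P[t_x>t\,\mathbb Et_x]=(1+o(1))e^{-t(1+o(1))}$ for $t>0$.

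The point $x_1$ corresponds to $\lambda_1=0$ and $\phi=1$.

All four assertions can fail (Section 6), because of the choice of $D$. The detailed results of [1] use the *slower* points as target instead: see Theorems 3.5 and 5.1, Corollaries 5.2 and 6.2, and the proof of Lemma 6.4 there.

As in [1, Section 5], order $M$ recursively. Write $S_j=\{x_1,\dots,x_j\}$. For $j\ge2$ let $x_j$ maximize $T_{y,S_{j-1}}$ over $y\in M\setminus S_{j-1}$, and call the maximum $T_j$.

**Theorem 1.** *Assume (H1)–(H4). The eigenvalues $\lambda_i$ with $i>k$ lie in $(b/n,2]$. If $\delta$ is below a small absolute constant, the following hold for $2\le j\le k$, $x=x_j$ and $I=S_{j-1}$.*

1. $\mathbb E_x\tau_I=(1+O(\delta))\,T_{x,I}/R_x$.
2. *The eigenvalue $\lambda_j$ is simple, and* $\lambda_j=(1+O(\delta))/\mathbb E_x\tau_I$.
3. *Its eigenfunction can be normalized by $\phi(x)=1$, and then for all $y\in\Gamma$*
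$$\phi(y)=(1+O(\delta))\,\mathbb P_y[\tau_x<\tau_I]+O(\rho).$$
4. *Uniformly in $t\ge0$,*
$$\mathbb P_x[\tau_I>t\,\mathbb E_x\tau_I]=(1+O(\delta))\,e^{-t(1+O(\delta))}.$$

Part 3 gives the two cases in (P3), with $\epsilon$ replaced by any $\epsilon'\gg\rho$. If $rc$ is bounded, one may take $\epsilon'=\sqrt\epsilon$, which itself satisfies the hypotheses. The term $O(\rho)$ cannot be improved (Section 6).

The next theorem treats the printed target. For $x\in M$ and nonempty $I\subset M\setminus x$, put
$$\kappa_{x,I}=\sum_{y\in M\setminus x}h_{x,I}(y)\,V_y/V_x .$$

**Theorem 2.** *In the setting of parts 1–4, let $D=D(x)$ and $\kappa=\kappa_{x,D}$.*

*(a) Parts 1–4 also hold with $I=S_{j-1}\cup D$. In particular, they hold with $I=D$ whenever $S_{j-1}\subset D$.*

*(b) In all cases,*
$$\lambda_j=(1+O(\delta))\frac{R_x}{T_{x,D}},\qquad \mathbb Et_x=(1+O(\delta))(1+\kappa)\frac{T_{x,D}}{R_x},$$
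$$\mathbb P[t_x>t\,\mathbb Et_x]=e^{-(1+\kappa)t}+O(\delta).$$

Thus each of (P1), the formula in (P2) for $\lambda_j$, and (P4) for fixed $t$ holds **if and only if** $\kappa\to0$. For example, if the masses $\mu(y)$, $y\in M$, are $\epsilon$-separated, then a geometric sum gives $\kappa\le2\rho\to0$.

### Previous proofs and what is new

The proof in [1], announced in [2], uses approximate ultrametricity of capacities and complex Laplace transforms of hitting times. It solves a determinant equation by a random-walk expansion and Lagrange's theorem, and obtains the exit law by contour integration.

The simplest general treatments I know are [3, Chapters 4 and 6] and [4, Chapter 8], which follow the method of [5]. They combine ultrametricity, a Donsker–Varadhan bound and a $\lambda$-dependent determinant condition with a perturbation analysis of the capacity matrix.

Other methods cover parts or special cases. Berglund and Dutercq [6] use block triangularization for a fixed state space with exponentially small rates. Schlichting and Slowik [7] obtain mean times and the spectral gap from capacitary inequalities. Their mean-time theorem assumes that lighter valleys have negligible mass, which is consistent with Theorem 2.

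The proof below needs only the strong Markov property, the min–max principle and diagonal dominance. Its core is Proposition 5, which treats each eigenvalue separately and reads off the eigenvalue and eigenfunction from one identity. Lemma 3 and a three-line estimate on escape probabilities replace the ultrametric case analysis. No result of [1] is assumed. To my knowledge this proof, Theorem 2 and the counterexample are new.

Several ingredients are borrowed. The ordering and the mean-time formula in Lemma 3 appear in [1], and (11) is a version of its Lemma 5.3. Comparison with the quasi-stationary distribution is classical [8]. Trace-norm errors were used for model reduction by Fornace and Lindsey [9]. The symmetry used in Section 5 is familiar from loop-erased random walk.

## 2. The Green function and its trace

Write $\mu(f)=\sum_z\mu(z)f(z)$ and $\langle f,g\rangle=\mu(fg)$. Let $I\ne\emptyset$. Restarting the chain at returns to $z$, and reversing paths, give respectively
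$$\mathbb P_z[\tau_I\le\tau_z,\ X_{\tau_I}=y]=\mathbb P_z[\tau_I\le\tau_z]\;\mathbb P_z[X_{\tau_I}=y]\qquad(z\in\Gamma,\ y\in I),\tag{1}$$
$$\mu(y)\,\mathbb P_y[X_{\tau_I}=z]=\mu(z)\,\mathbb P_z[X_{\tau_I}=y]\qquad(y,z\in I).\tag{2}$$

Let $G_I(y,z)$ be the expected number of visits to $z$ before $\sigma_I$, starting from $y$. For $x\notin I$ the number of visits from $x$ to itself is geometric, so $G_I(x,x)=T_{x,I}$. The strong Markov property at $\sigma_x$ gives
$$G_I(y,x)=h_{x,I}(y)\,T_{x,I},\tag{3}$$
$$G_I(y,z)=G_{I\cup x}(y,z)+h_{x,I}(y)\,G_I(x,z).\tag{4}$$

Our basic quantity is
$$K_I=\operatorname{tr}G_I=\sum_{z\notin I}T_{z,I}.$$
On $I^c$, the matrix $G_I$ is the inverse of the restriction of $L$ to $I^c$, and its other entries vanish. So $G_I$ is self-adjoint and positive semidefinite in $\ell^2(\mu)$, and $\|G_I\|\le K_I$. For $I\neq\Gamma$, this and the min–max principle give
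$$\langle f,Lf\rangle\ge\langle f,f\rangle/K_I\ \text{ if }f|_I=0,\qquad\text{and}\qquad\lambda_{|I|+1}\ge1/K_I .\tag{5}$$

Let $C_{x,I}=\mu(x)/T_{x,I}$ be the capacity. The function $Lh_{x,I}$ vanishes off $I\cup x$, equals $1/T_{x,I}$ at $x$, is nonpositive on $I$, and has mean zero. Hence for every $f$,
$$\langle f,Lh_{x,I}\rangle=C_{x,I}\,\bigl(f(x)-\bar f\,\bigr),\tag{6}$$
where $\bar f$ is a weighted average of the values of $f$ on $I$. In particular $\langle h_{x,I},Lh_{x,I}\rangle=C_{x,I}$.

**Lemma 3.** *Let $h=h_{x,I}$ and $C=C_{x,I}$. Then*

- *(a) $\mathbb E_x\tau_I=\mu(h)/C$;*
- *(b) $\mu(y)h(y)\le C\,T_{y,I}$ for $y\notin I$;*
- *(c) $K_I\le K_{I\cup x}+\mathbb E_x\tau_I$;*
- *(d) $\langle h,1-h\rangle\le C\,K_{I\cup x}$.*

*Proof.* By (3) and self-adjointness, $G_I(x,y)=\mu(y)h(y)/C$. Summing over $y$ gives (a). By (3) again, $G_I(x,y)\le T_{y,I}$, which is (b). Taking the trace in (4) gives
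$$K_I=K_{I\cup x}+\mu(h^2)/C,$$
and (c) follows since $h^2\le h$. Summing (b) gives $\mu(h)\le CK_I=CK_{I\cup x}+\mu(h^2)$, which is (d). ∎

**Lemma 4.** *Let $J\ne\emptyset$ and $Hf(z)=\mathbb E_zf(X_{\sigma_J})$. If $L\phi=\lambda\phi$ off $J$, with $\lambda\ge0$ and $\lambda K_J\le\frac12$, then*
$$|\phi-H\phi|\le2\lambda K_J\,H|\phi| .$$

*Proof.* The function $\phi-H\phi$ vanishes on $J$, and $L(\phi-H\phi)=\lambda\phi$ off $J$. So $\phi=H\phi+\lambda G_J\phi$, and iteration gives $\phi=\sum_{i\ge0}(\lambda G_J)^iH\phi$.

Put $g=H|\phi|$. The strong Markov property gives $g(y)\ge h_{z,J}(y)g(z)$ for $z\notin J$. By (3),
$$G_Jg(y)=\sum_{z\notin J}T_{z,J}\,h_{z,J}(y)\,g(z)\le K_J\,g(y).$$
Hence $|\phi-H\phi|\le\sum_{i\ge1}(\lambda K_J)^ig\le 2\lambda K_J\,g$. ∎

## 3. One time scale

This section does not use (H1)–(H4).

**Proposition 5.** *Let $x\notin I\neq\emptyset$, $J=I\cup x$, $h=h_{x,I}$ and $\theta=\mathbb E_x\tau_I$. Let $\alpha,\beta>0$ be below a small absolute constant, and suppose that*
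$$1+K_J\le\beta\theta .$$

*(a) Uniformly in $t\ge0$, we have $\mathbb P_x[\tau_I>t\theta]=(1+O(\beta))e^{-t(1+O(\beta))}$.*

*(b) Suppose also that $\theta\le\alpha\,\mathbb E_y\tau_{J\setminus y}$ for every $y\in I$. Then $\lambda_{|J|}$ is simple, $\lambda_{|J|}\theta=1+O(\alpha+\beta)$, and there is an eigenfunction with $\phi(x)=1$ and*
$$\phi=(1+O(\beta))\,h+O(\alpha).$$

*Proof.* Lemma 3 gives
$$K_I\le(1+\beta)\theta,\qquad \mu(h^2)\ge(1-\beta)\mu(h).\tag{7}$$

**(a)** Let $\lambda$ be the minimum of $\langle f,Lf\rangle/\langle f,f\rangle$ over nonzero $f$ vanishing on $I$. Replacing $f$ by $|f|$ does not increase this quotient, so there is a minimizer $\psi\ge0$. It satisfies $L\psi=\lambda\psi$ off $I$. By (5), (7) and the test function $h$,
$$\frac1{(1+\beta)\theta}\le\lambda\le\frac{C_{x,I}}{\mu(h^2)}\le\frac1{(1-\beta)\theta}.$$
Since $H\psi=\psi(x)h$, Lemma 4 shows that we can normalize $\psi(x)=1$, and that then $\psi=(1+O(\beta))h$.

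Let $Q$ be $P$ with the rows and columns in $I$ set to zero. It is self-adjoint and $Q\psi=(1-\lambda)\psi$. For integers $m\ge0$ put $q_m=Q^m1_{I^c}$, so that $q_m(z)=\mathbb P_z[\sigma_I>m]$. The strong Markov property at $\sigma_x$ gives $q_m\ge q_m(x)\,h$. Therefore
$$(1-\lambda)^m=Q^m\psi(x)\le q_m(x)\max\psi,$$
$$q_m(x)\langle\psi,h\rangle\le\langle\psi,q_m\rangle=(1-\lambda)^m\mu(\psi).$$
Both $\max\psi$ and, by (7), $\mu(\psi)/\langle\psi,h\rangle$ are $1+O(\beta)$. So $q_m(x)=(1+O(\beta))(1-\lambda)^m$. Take $m=\lfloor t\theta\rfloor$, and use $\lambda\theta=1+O(\beta)$ and $\lambda=O(\beta)$.

**(b)** For $y\in J$ put $u_y=h_{y,J\setminus y}$, $C_y=C_{y,J\setminus y}$ and $w_y=\mu(u_y)$. Then $u_x=h$, $\sum_yu_y=1$ and $Hf=\sum_yf(y)u_y$. By Lemma 3 and the hypotheses,
$$\theta C_x=w_x,\qquad\theta C_y\le\alpha w_y\ \ (y\in I),\qquad e_y:=\langle u_y,1-u_y\rangle\le\beta\theta C_y\ \ (y\in J).$$

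We first locate $\lambda=\lambda_{|J|}$ roughly. Consider the symmetric matrix $\langle u_{y'},(4-\theta L)u_y\rangle$, $y,y'\in J$. By (6), its diagonal entry in row $y$ is $4(w_y-e_y)-\theta C_y$. The other entries of that row are nonnegative, with sum $4e_y+\theta C_y$. Since
$$4w_y-8e_y-2\theta C_y\ge(2-8\beta)w_y\ge0,$$
the matrix is diagonally dominant, hence positive semidefinite. The $u_y$ are linearly independent, so min–max gives $\lambda\theta\le4$. By (5) and (7), also $\lambda\theta\ge\frac12$.

Now let $\phi$ be any eigenfunction for $\lambda$. Lemma 4 gives $|\phi-H\phi|\le8\beta H|\phi|$. So $\phi$ does not vanish identically on $J$, and we scale it so that $\max_J|\phi|=1$. For each $y\in J$ we have $|H\phi-\phi(y)|\le2(1-u_y)$ and $H|\phi|\le|\phi(y)|+1-u_y$. Hence
$$|\phi-\phi(y)|\le3(1-u_y)+8\beta|\phi(y)| .$$
Integrating against $u_y$ gives $\langle\phi,u_y\rangle=(1+O(\beta))w_y\phi(y)+O(\beta\theta C_y)$.

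On the other hand, (6) gives $\lambda\langle\phi,u_y\rangle=\langle\phi,Lu_y\rangle=C_y(\phi(y)-\bar\phi_y)$, where $\bar\phi_y$ is an average of $\phi$ over $J\setminus y$. Comparing the two expressions,
$$(1+O(\beta))\,\phi(y)=\frac{\theta C_y}{w_y}\left(\frac{\phi(y)-\bar\phi_y}{\lambda\theta}+O(\beta)\right).\tag{8}$$

For $y\in I$, (8) gives $\phi(y)=O(\alpha)$. The maximum of $|\phi|$ on $J$ is therefore attained at $x$, and we may take $\phi(x)=1$. As no eigenfunction for $\lambda$ vanishes at $x$, the eigenvalue is simple.

For $y=x$, (8) now gives $\lambda\theta=1+O(\alpha+\beta)$. Finally, $H\phi$ and $H|\phi|$ are both $h+O(\alpha)$, so $\phi=(1+O(\beta))h+O(\alpha)$. ∎

## 4. Proof of Theorem 1

By (H1), $K_M\le(n-k)/b$. So if $k<n$, then (5) gives $\lambda_{k+1}>b/n$, whatever the value of $\delta$. From now on $\delta$ is small.

**Lemma 6.** *For $y\in M$ we have $\mu(v_y)=(1+O(\delta))V_y$. For $x\in M$ and nonempty $I\subset M\setminus x$,*
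$$\mathbb E_x\tau_I=(1+O(\delta))\,(1+\kappa_{x,I})\,T_{x,I}/R_x .$$

*Proof.* The commute time $d(y,z)=\mathbb E_y\sigma_z+\mathbb E_z\sigma_y$ satisfies the triangle inequality. For $y\ne z$ we have $h_{z,y}=1-h_{y,z}$. So $C_{z,y}=C_{y,z}$ by (6), and $d(y,z)=1/C_{y,z}$ by Lemma 3(a).

For $y\in M$ and $z\ne y$, (1) and (H1) give $\mathbb P_z[\tau_y<\tau_z]\ge b\,v_y(z)$. Thus $b\,\mu(z)v_y(z)\,d(z,y)\le1$, and this is also true for $z=y$. For distinct $y,y'\in M$ and any $z$, the triangle inequality and (H2) now give
$$\mu(z)\min\bigl(v_y(z),v_{y'}(z)\bigr)\le\frac2{b\,d(y,y')}\le\frac{2\mu(y)}{ab}.$$

Since $\sum_{y'} v_{y'}=1$, the definition of the valley gives $|v_y-1_{A(y)}|\le\sum_{y'\ne y}\min(v_y,v_{y'})$. Summing over $z$,
$$|\mu(v_y)-V_y|\le\frac{2nk\,\mu(y)}{ab}\le2\delta V_y .$$

Finally, for $h=h_{x,I}$ the Markov property gives $Ph=\sum_{y\in M}h(y)v_y$. Hence $\mu(h)=\mu(Ph)=(1+O(\delta))(1+\kappa_{x,I})V_x$. Apply Lemma 3(a). ∎

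For $j\ge2$ write $h_j=h_{x_j,S_{j-1}}$ and $\theta_j=\mathbb E_{x_j}\tau_{S_{j-1}}$. Put $h_1=1$ and $T_1=\infty$.

**Step 1: the mean time.** Let $j\ge2$. By (H3), the numbers $T_{x_i,S_{j-1}}/T_j$ for $i>j$, listed in decreasing order, are at most $\epsilon,\epsilon^2,\dots$. Lemma 3(b), and the fact that $T_{y,I}$ decreases as $I$ grows, then give
$$T_{j+1}\le\epsilon T_j\quad(j<k),\qquad\mu(x_i)h_j(x_i)\le\epsilon\mu(x_j)\quad(i>j),\tag{9}$$
and also $\sum_{i>j}\mu(x_i)h_j(x_i)\le2\epsilon\mu(x_j)$. By (H4), (9) holds for $j=1$ as well.

Since $V_y/V_x\le rc\,\mu(y)/\mu(x)$, we get $\kappa_{x_j,S_{j-1}}\le2\rho$. Lemma 6 now proves part 1. In particular,
$$\frac{T_j}{2r}\le\theta_j\le2c\,T_j .\tag{10}$$

**Step 2: the trace is small.** A union bound and (H2) give $T_j\ge a/k$. Iterate Lemma 3(c), and then use $b\le1$, (9) and (10):
$$1+K_{S_j}\le1+K_M+\sum_{i>j}\theta_i\le\frac nb+4c\epsilon T_j\le\Bigl(\frac{nk}{ab}+4c\epsilon\Bigr)T_j\le8\delta\,\theta_j .$$

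**Step 3: the earlier points are slow.** Let $J=S_j$ and $y=x_l$ with $l<j$. For $l<i\le j$, apply (2), then (1) with $I=S_{i-1}$, then (9):
$$\mathbb P_y[X_{\tau_J}=x_i]=\frac{\mu(x_i)}{\mu(y)}\,\mathbb P_{x_i}[X_{\tau_J}=y]\le\frac{\mu(x_i)}{\mu(y)}\,\frac{h_l(x_i)}{T_i}\le\frac\epsilon{T_i}.$$
Also $\mathbb P_y[X_{\tau_J}\in S_{l-1}]\le1/T_l$. Adding these bounds and using (9),
$$\frac1{T_{y,J\setminus y}}\le\frac1{T_l}+\epsilon\sum_{l<i\le j}\frac1{T_i}\le\frac{3\epsilon}{T_j}.\tag{11}$$
By Lemma 6, (11) and (10),
$$\mathbb E_y\tau_{J\setminus y}\ge\frac{T_{y,J\setminus y}}{2r}\ge\frac{\theta_j}{12\rho}.$$

**Conclusion.** By Steps 2 and 3, Proposition 5 applies with $\beta=8\delta$ and $\alpha=12\rho$. It gives parts 2 and 4, and $\phi=(1+O(\delta))h_j+O(\rho)$.

Apply $P$ to this last relation. Since $P\phi=(1-\lambda_j)\phi$, $\lambda_j=O(\delta)$ and $Ph_j(y)=\mathbb P_y[\tau_x<\tau_I]$, we obtain part 3. ∎

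## 5. Proof of Theorem 2

Write $x=x_j$, $S=S_{j-1}$, $J=S_j$ and $U=S\cup D$. The set $D$ is nonempty because it contains $x_1$.

**(a)** We have $h_j=0$ on $S$, and $h_j\le\epsilon$ on $D\setminus S$ by (9). Stopping the chain when it reaches $U$ therefore gives
$$0\le h_j-h_{x,U}\le\epsilon,\qquad\frac{1-\epsilon}{T_{x,U}}\le\frac1{T_j}\le\frac1{T_{x,U}}.$$
In particular $\kappa_{x,U}\le\kappa_{x,S}\le2\rho$. Lemma 6 gives part 1 for $U$, and hence $\mathbb E_x\tau_U=(1+O(\delta))\theta_j$. Parts 2 and 3 for $U$ now follow from those for $S$. Part 4 follows from Proposition 5(a) and Step 2, since $K_{U\cup x}\le K_J$.

**(b)** We show that $p=\mathbb P_x[\tau_D\ne\tau_U]$ is at most $6\epsilon$.

For distinct $y,y'\in S$ let $I=J\setminus\{y,y'\}$, which contains $x$. By (3) and (4),
$$T_{y,J\setminus y}\,/\,T_{y,I}=1-h_{y,I}(y')\,h_{y',I}(y).$$
The right side is symmetric in $y$ and $y'$. Hence $T_{y,J\setminus y}/T_{y',J\setminus y'}=T_{y,I}/T_{y',I}$. By (H3), the numbers $T_{y,J\setminus y}$, $y\in S$, are $\epsilon$-separated. By (11), their reciprocals therefore sum to at most $6\epsilon/T_j$.

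Every $y\in S\setminus D$ has $\mu(y)\le\mu(x)$. So (1) and (2) give
$$p\le\mathbb P_x[X_{\tau_S}\in S\setminus D]=T_j\sum_{y\in S\setminus D}\mathbb P_x[X_{\tau_J}=y]\le T_j\sum_{y\in S\setminus D}\frac1{T_{y,J\setminus y}}\le6\epsilon .$$

By (1), $(1-p)/T_{x,U}\le1/T_{x,D}\le1/T_{x,U}$. Together with (a), this gives the formula for $\lambda_j$. The formula for $\mathbb Et_x$ is Lemma 6.

Part 4 for $U$ and the bound on $p$ give $\mathbb P[\lambda_jt_x>t]=e^{-t}+O(\delta)$, uniformly in $t\ge0$. Since $\lambda_j\mathbb Et_x=(1+O(\delta))(1+\kappa)$, the last formula follows. ∎

## 6. Why the printed statement must be corrected

**The target set.** Let $\Gamma=M=\{o,x,y\}$ with $\mu$ proportional to $(1,2s,s)$, and let $s\to0$. Put
$$P(o,x)=s^2,\qquad P(x,o)=s/2,\qquad P(x,y)=s^3/2,\qquad P(y,x)=s^3,$$
and let the chain stay put otherwise. The series law for resistances gives:

| Target | Smaller value | Larger value |
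|---|---|---|
| $o$ | $T_{x,o}=2s^{-1}$ | $T_{y,o}=s^{-3}+s^{-1}$ |
| $x$ | $T_{o,x}=s^{-2}$ | $T_{y,x}=s^{-3}$ |
| $y$ | $T_{x,y}=2s^{-3}$ | $T_{o,y}=s^{-4}+s^{-2}$ |

So (H1)–(H4) hold with $b=r=c=1$, $a=2/s$ and $\epsilon=2s$, and $\delta=O(s)$. Here $D(x)=\{o\}$, while $y$ is lighter but slower than $x$. Each printed assertion fails by direct computation.

- **(P1)** First-step analysis gives $\mathbb Et_x=3/s$, whereas $T_{x,D}/R_x=2/s$.
- **(P2)** The nonzero eigenvalues of $L$ have sum $\sim s/2$ and product $\sim s^4/2$. They are therefore $\sim s/2$ and $\sim s^3$, and neither is $\sim s/3$.
- **(P3)** For $\lambda\sim s/2$ and $\phi(x)=1$, the eigenvalue equation at $y$ gives $\phi(y)=s^3/(s^3-\lambda)\to0$. But $\mathbb P_y[\tau_x<\tau_o]=1$.
- **(P4)** The first jump from $x$ goes to $o$ with probability $1-O(s^2)$. So $\mathbb P[t_x>t\,\mathbb Et_x]\to e^{-3t/2}$.

This agrees with Theorem 2, since $\kappa=\frac12$. It also contradicts [1, Corollary 3.6], which is where the mean-time formula is transferred to $D$.

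To have $n\to\infty$, take $s=N^{-2}$ and attach to $o$ a further $N$ points outside $M$. Give each one weight $s$, and let it jump to $o$ with probability one. The table is unchanged, $\delta=O(1/N)$, and the failures persist by Theorems 1 and 2.

**The endpoint in (P2).** In this enlarged example $P$ has a zero diagonal entry in a nonzero row, so it has a negative eigenvalue. Thus $L$ has an eigenvalue above $1$, which is why Theorem 1 has the endpoint $2$.

**The additive error in (P3).** Take $k=2$, $\mu(x_2)=\epsilon\mu(x_1)$ and $R_{x_1}\ge R_{x_2}$, so that $V_{x_2}/V_{x_1}=\rho$. Lemma 4 gives
$$\phi=(1+O(\delta))\,h_2+(1+O(\delta))\,\phi(x_1)\,(1-h_2).$$
Since $\mu(\phi)=0$, Lemma 6 yields $\phi(x_1)=-(1+O(\delta))\rho$. So the term $O(\rho)$ in Theorem 1 is attained.

Moreover, at a point $z\notin M$ with $h_2(z)=\epsilon$, the same formula gives $\phi(z)\le O(\delta\epsilon)$. Such a point can be added with negligible mass, jumping to $x_2$ with probability $\epsilon$ and to $x_1$ otherwise. So the relative estimate in (P3) cannot hold down to the threshold $\epsilon$ itself.

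## References

1. A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability and low lying spectra in reversible Markov chains*, arXiv:math/0007160; Comm. Math. Phys. 228 (2002), 219–255. Statements and numbering quoted here are those of the July 2000 arXiv text.
2. A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability and small eigenvalues in Markov chains*, arXiv:cond-mat/0007343.
3. A. Bovier, *Metastability*, Prague Summer School lectures (2006); in Lecture Notes in Math. 1970, Springer, 2009.
4. A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
5. A. Bovier, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues*, J. Eur. Math. Soc. 7 (2005), 69–99.
6. N. Berglund, S. Dutercq, *The Eyring–Kramers law for Markovian jump processes with symmetries*, arXiv:1312.0835.
7. A. Schlichting, M. Slowik, *Poincaré and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities*, arXiv:1705.05135.
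8. D. Aldous, M. Brown, *Inequalities for rare events in time-reversible Markov chains I*, in Stochastic Inequalities, IMS Lecture Notes 22 (1992), 1–16.
9. M. Fornace, M. Lindsey, *An approximation theory for Markov chain compression*, arXiv:2506.22918.
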